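# Quantum Friction Through the Instability – A Universal Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical smooth surfaces slide past one another at $T=0$. We ask what friction they feel at and beyond the velocity $v_c$ where the harmonic theory becomes unstable and its force diverges. We find that a weak anharmonicity replaces the divergence by a finite, universal law: friction depends on velocity as the density of a two-dimensional Bose gas depends on chemical potential. The scales in this law are fixed by the reflection coefficient near one frequency and by one anharmonic constant. We prove the correspondence term by term, to all orders of quantum perturbation theory. Under the usual assumption that it also holds for the sum, the friction beyond threshold becomes linear in $v-v_c$ and independent of $\hbar$, and the surface charge orders into stripes at a Berezinskii–Kosterlitz–Thouless transition.

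## 1. Introduction

Two neutral bodies in relative motion can exchange momentum across a vacuum even at zero temperature. Pendry [1] showed that for smooth surfaces the force is determined by the reflection coefficient, $R=(\varepsilon-1)/(\varepsilon+1)$. For identical surfaces at separation $d$ and relative velocity $v$, his result for the force per unit area, including multiple scattering, is

$$
F=\frac{\hbar}{2\pi^3}\int_0^\infty\! k_x\,dk_x\int_{-\infty}^{\infty}\! dk_y\int_0^{k_xv}\! d\omega\,
\frac{e^{-2kd}\,\Im R(\omega)\,\Im R(k_xv-\omega)}{\left|1-e^{-2kd}R(\omega)R(\omega-k_xv)\right|^2}. \tag{1}
$$

If the surfaces have a resonance, the denominator vanishes at a critical velocity $v_c$. As $v_c$ is approached from below,

$$
F=F_0\ln\frac1{|\mu|}+F_1+o(1),\qquad \mu\propto v-v_c . \tag{2}
$$

Above $v_c$ the fields grow exponentially and there is no steady force to calculate. The theory therefore fails just where the friction is greatest.

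The failure comes from treating the material as perfectly harmonic. We add a quartic term to Pendry's oscillator model and measure its strength by a small dimensionless number $\alpha$. Equation (2) is then replaced by

$$
F=F_0\left[\ln\frac1\alpha+\Phi(X)\right]+F_1+o(1),\qquad
X=\frac{\mu}{\alpha}-2\ln\frac1\alpha-2b , \tag{3}
$$

as $\alpha\to0$ at fixed $X$. The constants $F_0$, $F_1$ and $b$ belong to the harmonic theory. The function $\Phi$ is finite for every $X$ and does not depend on the material.

Earlier work on this instability has kept to linear media. Volokitin and Persson [2] extended (1) to finite temperature and relativistic speeds. The instability and the singular force were studied by Silveirinha [3], Guo and Jacob [4], Volokitin [5], and Brevik, Shapiro and Silveirinha [6]. Closest to our work are the papers of Oue, Pendry and Silveirinha [7], who followed the passage from the steady to the growing regime, and of Oue, Shapiro and Silveirinha [8], who derived (2) for weakly damped Drude metals. The logarithm also appears in [5]. Soo and Krüger [9] treated fluctuation forces between nonlinear bodies at rest. We know of no previous calculation of a steady force at or above $v_c$.

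Several of our tools are borrowed. Noisy amplitude equations are standard in pattern formation [10]. Drummond and Dechoum [11] showed that vacuum noise at the threshold of a planar parametric oscillator leads to a classical critical theory, and a vortex transition has been found in simulations of such oscillators [12]. Our matching of long to short waves follows the theory of the Bose gas [13,14], from which we also take two numerical constants. What is new is the friction law (3), with its coefficients, and its derivation from the quantum Hamiltonian with no Markov or rotating wave approximation.

We reach (3) twice. Section 2 gives a quick scaling argument. Sections 3 and 4 start from the Hamiltonian and prove that every order of perturbation theory converges to the corresponding order of $\Phi$. We do not prove that the limit commutes with summing the series, and we shall say which conclusions depend on this. Section 5 describes the resulting friction. Section 6 treats related effects and gives an exact bound that needs no expansion, and section 7 asks whether the interface orders.

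## 2. A Short Route to the Friction Law

We work in the electrostatic limit, in the frame where surfaces 1 and 2 move along $x$ with velocities $+v/2$ and $-v/2$. Write the Fourier components of their charge densities as $\sqrt{2\varepsilon_0k}\,\phi_1$ and $-\sqrt{2\varepsilon_0k}\,\phi_2$. The interaction energy per unit area is then $-\phi_1\kappa\phi_2$, with $\kappa=e^{-kd}$, and the friction is

$$
F=\langle \partial_x\phi_1\;\kappa\phi_2\rangle . \tag{4}
$$

A wave $(\omega,\mathbf k)$ is seen by the two surfaces at frequencies $\omega_{1,2}=\omega\mp k_xv/2$. The equations of motion, obtained in section 3, are

$$
\frac{\phi_1}{R_1}-\kappa\phi_2+\lambda w(w\phi_1)^3=\xi_1,\qquad
\frac{\phi_2}{R_2}-\kappa\phi_1+\lambda w(w\phi_2)^3=\xi_2 . \tag{5}
$$

Here $R_j=R(\omega_j)$, $\lambda>0$ is the anharmonic constant, and the cube is taken in real space. The form factor $w(k)$ cuts off the anharmonicity at very short and very long wavelengths. The sources $\xi_j$ represent zero point motion. They are independent, with symmetrised spectra

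$$
S_j=\hbar\,\left|\Im (1/R_j)\right| . \tag{6}
$$

When $\lambda=0$ the solution is $\phi=G\xi$, where

$$
G=\frac1D\begin{pmatrix}R_1&\kappa R_1R_2\\ \kappa R_1R_2&R_2\end{pmatrix},\qquad D=1-\kappa^2R_1R_2 . \tag{7}
$$

Put $\ell(\omega)=\ln|R(\omega)|$. We show in section 3 that $D$ first vanishes at $\omega=0$, $\mathbf k=\pm\mathbf k_c=(\pm k_c,0)$, where

$$
\frac{2d}{v_c}=\max_{\omega>0}\frac{\ell(\omega)}{\omega}=\frac{\ell(\omega_c)}{\omega_c},\qquad k_c=\frac{2\omega_c}{v_c}. \tag{8}
$$

Thus $R(\omega_c)=e^{i\theta}/\kappa_c$, with $\kappa_c=e^{-k_cd}$ and $0<\theta<\pi$.

Now expand $D\approx2kd-\ln R_1-\ln R_2$ about this point, with $\mathbf k=\mathbf k_c+\mathbf q$. Since $\ell$ is even in frequency and $\arg R$ is odd,

$$
D\approx 2\left(-i\omega\tau-\mu+a_xq_x^2+a_yq_y^2\right), \tag{9}
$$

where

$$
\tau=\frac{d\arg R}{d\omega}\Big|_{\omega_c},\qquad
\mu=k_cd\,\frac{v-v_c}{v_c},\qquad
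a_x=-\frac{v_c^2}{8}\ell''(\omega_c),\qquad a_y=\frac{d}{2k_c}. \tag{10}
$$

The matrix in (7) becomes $\mathbf e\,\mathbf e^{T}/\kappa_c$, with $\mathbf e=(e^{-i\theta/2},e^{i\theta/2})^T$. The slow part of the field is therefore a pattern of stripes,

$$
\phi_j=e_j\,\psi(\mathbf r,t)\,e^{ik_cx}+\text{c.c.} \tag{11}
$$

The stripes on the two surfaces are out of register by the angle $\theta$. By (4) they contribute a drag

$$
F_\psi=2k_c\kappa_c\sin\theta\,\langle|\psi|^2\rangle . \tag{12}
$$

To find the equation for $\psi$ we apply $G$ to $\xi-\lambda\phi^3$, taking $w=1$ near $k_c$. The component of $\phi_j^3$ near $\mathbf k_c$ is $3e_j|\psi|^2\psi$, and $\mathbf e^T\mathbf e=2\cos\theta$. Hence

$$
\tau\,\partial_t\psi=\left(\mu+a_x\partial_x^2+a_y\partial_y^2-u|\psi|^2\right)\psi+\zeta,\qquad
u=\frac{3\lambda\cos\theta}{\kappa_c}, \tag{13}
$$

where $\zeta$ is the envelope of $\mathbf e^T\xi/2\kappa_c$.

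The slow mode has positive frequency in one surface and negative frequency in the other. The two contributions to the commutator $[\zeta,\zeta^\dagger]$ therefore cancel, while the two contributions to the noise add. As a result $\zeta$ acts as a classical white noise:

$$
\langle\zeta\zeta^*\rangle=2\tau\Theta\,\delta(\mathbf r-\mathbf r')\delta(t-t'),\qquad
\Theta=\frac{\hbar\sin\theta}{4\kappa_c\tau}. \tag{14}
$$

All the coefficients in (13) are real. Its steady state is thus the Boltzmann distribution, at the effective temperature $\Theta$, for the energy

$$
\int d^2r\left[a_x|\partial_x\psi|^2+a_y|\partial_y\psi|^2-\mu|\psi|^2+\tfrac12u|\psi|^4\right]. \tag{15}
$$

With $a=\sqrt{a_xa_y}$ we now define the two scales in (3):

$$
F_0=\frac{\hbar k_c\sin^2\theta}{8\pi\tau a},\qquad
\alpha=\frac{u\Theta}{4\pi a}=\frac{3\lambda\hbar\sin\theta\cos\theta}{16\pi\kappa_c^2\tau a}. \tag{16}
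$$

The terms of (13) balance when $aq^2\sim\omega\tau\sim\alpha$ and $|\psi|^2\sim\Theta/a$. Higher derivatives are then smaller by a factor $\alpha^{1/2}$, and feedback from the third harmonic by a factor $\alpha$.

For $u=0$ and $\mu<0$, equipartition gives $\langle|\psi|^2\rangle=(\Theta/4\pi a)\ln(1/|\mu|)+\text{const}$. Inserting this in (12) gives (2). Similarly the harmonic theory gives

$$
\langle(w\phi_j)^2\rangle=\frac{\Theta}{2\pi a}\left[\ln\frac1{|\mu|}+b+o(1)\right], \tag{17}
$$

which defines $b$.

It remains to include the faster modes. We keep in $\psi$ only the waves with $a_xq_x^2+a_yq_y^2<\alpha K^2$, where $1\ll K^2\ll1/\alpha$. The others are nearly harmonic and have two effects. They add $F_0\ln(1/\alpha K^2)+F_1$ to the friction. They also add $3\lambda$ times their mean square to $1/R$, which lowers $\mu$ by $2\alpha[\ln(1/\alpha K^2)+b]$.

Finally we measure $x$ and $y$ in units of $\sqrt{a_x/\alpha}$ and $\sqrt{a_y/\alpha}$, and put $\psi=\sqrt{\Theta/a}\,\chi$. The Boltzmann weight becomes

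$$
\exp\left\{-\int d^2\rho\left[|\nabla\chi|^2-(X+2\ln K^2)|\chi|^2+2\pi|\chi|^4\right]\right\}, \tag{18}
$$

with wave vectors restricted to be less than $K$. Adding the two contributions to the friction gives (3), with

$$
\Phi(X)=\lim_{K\to\infty}\left[4\pi\langle|\chi|^2\rangle-\ln K^2\right]. \tag{19}
$$

No material parameter remains in (18). It is the renormalised two-dimensional $|\chi|^4$ field, which exists at every coupling [15]. Being the derivative of a finite convex function, $\Phi$ is finite and never decreases. The same field describes a weakly interacting Bose gas, where $\Phi$ gives the density as a function of chemical potential [14].

## 3. A Hamiltonian Description of Anharmonic Surfaces

We now make the model precise. Following [1], each surface carries a continuum of oscillators $y_{j\nu}$, with momenta $\pi_{j\nu}$, chosen to reproduce its losses:

$$
\phi_j=\int_0^\infty\! d\nu\,\sqrt{\tfrac2\pi\,\nu\,\Im R(\nu)}\;y_{j\nu},\qquad
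R(\omega)=\frac2\pi\int_0^\infty\frac{\nu\,\Im R(\nu)}{\nu^2-(\omega+i0)^2}\,d\nu . \tag{20}
$$

With each field written in the coordinates of its own surface, the Hamiltonian is

$$
\begin{aligned}
H={}&\sum_j\int d^2r\left[\frac12\int_0^\infty d\nu\left(\pi_{j\nu}^2+\nu^2y_{j\nu}^2\right)+\frac\lambda4(w\phi_j)^4\right]\\
&-\int d^2r\;\phi_1(\mathbf r-\tfrac12\mathbf vt)\,(\kappa\phi_2)(\mathbf r+\tfrac12\mathbf vt).
\end{aligned} \tag{21}
$$

Solving the Heisenberg equations for the oscillators and passing to the common frame gives (5). The source $\xi_j$ is the freely evolving field divided by $R_j$, and its ground state spectrum is (6).

As a check, set $\lambda=0$. Equations (6) and (7) give a cross spectrum with

$$
\Im\langle\phi_1\phi_2^*\rangle=\hbar\kappa\,\frac{\Im R_1\,\Im R_2}{|D|^2}\,(\operatorname{sgn}\omega_2-\operatorname{sgn}\omega_1). \tag{22}
$$

Multiplying by $-k_x\kappa$ and integrating over $d\omega\,d^2k/(2\pi)^3$ returns (1).

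We make three assumptions.

- **(A)** $R$ is rational, has no poles in the closed upper half plane, and is $O(\omega^{-2})$ at infinity. Also $\Im R>0$ for $\omega>0$, and $R(0)\le1$. This covers any finite sum of damped Drude and Lorentz terms in $\varepsilon-1$.
- **(B)** The maximum in (8) is positive and is attained at a single frequency. At that frequency $\ell''<0$ and $\Re R>0$, so that $a_x>0$ and $u>0$.
- **(C)** $w(k)$ is real and continuous, equals 1 near $k_c$, and vanishes outside an annulus $0<k_{\min}\le k\le k_{\max}$.

We shall see in section 5.3 that (B) holds for every Drude metal that has an instability.

Next we prove (8). By (20), $\Im R$ has the sign of $\Re\omega$ throughout the closed upper half plane, and $0<R\le1$ on the imaginary axis. In particular $R$ has no zeros there, so

$$
h(\omega)=\ln|R(\omega)|-\frac{2d}{v_c}\Re\omega \tag{23}
$$

is harmonic in the first quadrant. It is non-positive on both bounding axes and tends to $-\infty$ at infinity. By the maximum principle it is negative inside. Together with the symmetry $R(-\omega^*)=R(\omega)^*$, this gives

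$$
\ln|R(\omega)|\le\frac{2d}{v_c}|\Re\omega|,\qquad \Im\omega\ge0 . \tag{24}
$$

Off the imaginary axis, equality holds only at $\pm\omega_c$. Hopf's boundary lemma gives $\partial h/\partial\Im\omega<0$ at $\omega_c$, which by the Cauchy–Riemann equations means $\tau>0$.

Suppose that $D=0$ for some $\mathbf k\ne0$ and $\Im\omega\ge0$. Then $R_1R_2=e^{2kd}$ is real and greater than one. The sign of $\Im R$ allows this only if $\Re\omega_1$ and $\Re\omega_2$ have strictly opposite signs. In that case $|\Re\omega_1|+|\Re\omega_2|=|k_x|v$, and (24) gives

$$
2kd=\ln|R_1R_2|\le 2|k_x|d\,\frac{v}{v_c}. \tag{25}
$$

For $v<v_c$ this is impossible. For $v=v_c$ it forces $\omega=0$ and $\mathbf k=\pm\mathbf k_c$.

For $v>v_c$, choose $\mathbf k=(2\omega_c/v,0)$. Then $D$ is real on the imaginary frequency axis, negative at $\omega=0$, and tends to one at infinity. It therefore has a zero corresponding to a growing mode.

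This proves (8). It also shows that the first unstable mode is static in our frame, however many resonances the material has. That is why the coefficients in (13) are real.

## 4. A Quantum Calculation to All Orders

### 4.1 the reference state

We cannot expand about the harmonic state, since it does not exist above $v_c$. Instead we add $sw^2$ to $1/R$ and subtract it again from the interaction. We choose the constant $s$ self-consistently,

$$
s=3\lambda\langle(w\phi_j)^2\rangle_s , \tag{26}
$$

where the average is taken in the stiffened harmonic theory. By symmetry it is the same for both surfaces. From here on $R_j$, $D$ and $G$ refer to that theory. The spectra (6) are unchanged.

The Keldysh method [16] turns (21) into an exact functional integral. With fields $\phi\pm\hbar\tilde\phi/2$ on the two branches of the time contour, the weight is

$$
\exp\left\{-i\!\int\!\tilde\phi\,G^{-1}\phi-\frac12\!\int\!\tilde\phi\,S\tilde\phi
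-i\sum_j\!\int\!\left[\tilde\phi_j(\lambda\phi_j^3-s\phi_j)+\frac{\lambda\hbar^2}{4}\tilde\phi_j^3\phi_j\right]\right\}. \tag{27}
$$

Every field in the square bracket carries a factor $w$. There are two kinds of line,

$$
\langle\phi\tilde\phi\rangle=-iG,\qquad \langle\phi\phi\rangle=C=GSG^\dagger , \tag{28}
$$

while $\langle\tilde\phi\tilde\phi\rangle=0$. The response $G(t)$ vanishes for $t\le0$.

We call the term in $\tilde\phi^3\phi$ the quantum vertex. Condition (26) cancels every diagram in which a line starts and ends on the same anharmonic vertex.

### 4.2 the lines

Let $m$ be the minimum of $D(0,\mathbf k)/2$ near $\mathbf k_c$, and let $r=|\mu|+|s|$. The stiffening changes $\ell$ by $-s\,\Re R$ to first order. The minimum therefore lies within $O(r)$ of $\mathbf k_c$, and

$$
m=-\mu+\frac{s\cos\theta}{\kappa_c}+O(r^2). \tag{29}
$$

We study any limit in which $m\to0^+$ and $r=o(\sqrt m)$. The letters $A$ and $c$ denote positive constants that do not depend on $m$.

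First we locate the poles of $G$. By (A) they are roots of a polynomial in $\omega$ with fixed degree and leading coefficient, and the other coefficients are continuous in $(\mathbf k,v,s)$. At $(v_c,0)$, section 3 places all the roots in the lower half plane except one, at $\omega=0$ when $\mathbf k=\pm\mathbf k_c$. That root is simple because $\tau>0$.

By continuity, on a closed annulus and for small $r$, all the roots have $\Im\omega<-c$ except for one slow root when $\mathbf k$ is near $\pm\mathbf k_c$. Since $D(-\omega^*)=D(\omega)^*$, the slow root is imaginary, and we write it as $-i\Gamma_{\mathbf k}$. Put $\mathbf k=\pm\mathbf k_c+\sqrt m\,\mathbf p$, choosing the sign to be that of $k_x$. Taylor expansion of $D$ gives

$$
\Gamma_{\mathbf k}\ge cm(1+p^2),\qquad
\frac{\tau\Gamma_{\mathbf k}}{m}\to E(\mathbf p)=1+a_xp_x^2+a_yp_y^2 . \tag{30}
$$

There are no unstable modes at very large $k$, because $R$ is bounded. There are none at very small $k$ either. Indeed $\ln|R|$ is even in $\Re\omega$ and non-positive on the imaginary axis, so $\ln|R|\le A(\Re\omega)^2$, and the argument leading to (25) would require $2kd\le Ak^2v^2$. The reference state is therefore stable.

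Closing the frequency contour gives a bound on $G(t)$. For $C$ we use two estimates, which follow from (6), (7) and the positions of the roots:

$$
|C(\omega)|\le A\hbar\,\frac{|\Im R_1|+|\Im R_2|}{|D|^2},\qquad
|D|\ge c\min\{1,\;|\omega|+m(1+p^2)\}.
$$

Integrating over frequency, we find everywhere on the support of $w$

$$
|G(t,\mathbf k)|\le A\,e^{-cm(1+p^2)t},\qquad
|C(t,\mathbf k)|\le\frac{A\hbar}{m(1+p^2)} . \tag{31}
$$

At fixed $\mathbf p$ and fixed $\hat t=mt\ne0$, only the slow pole survives the limit. Near $+\mathbf k_c$ it gives

$$
G\to\frac{\mathbf e\,\mathbf e^T}{2\kappa_c\tau}\,e^{-E\hat t/\tau}\quad(\hat t>0),\qquad
mC\to\mathbf e\,\mathbf e^\dagger\,\frac{\Theta}{E}\,e^{-E|\hat t|/\tau}. \tag{32}
$$

The limits near $-\mathbf k_c$ are the complex conjugates.

### 4.3 the leading term

Consider $F$ and $\langle(w\phi_j)^2\rangle$ in the reference state. Near the slow pole each integrand is a smooth function divided by $\omega^2+\Gamma_{\mathbf k}^2$. The kinks of (6) lie at $\omega\approx\pm\omega_c$ and do not interfere.

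The frequency integral is thus a smooth function divided by $\Gamma_{\mathbf k}$, plus a bounded continuous remainder. Integration over $\mathbf k$ gives a multiple of $\ln(1/m)$ and a term with a finite limit. The coefficient of the logarithm differs from its value at threshold by $O(r)$, and $r\ln m\to0$. Hence (2) and (17) hold in the reference state, with the same constants, when $|\mu|$ is replaced by $m$.

Equations (26) and (29) now give

$$
m=-\mu+2\alpha\left[\ln\frac1m+b+o(1)\right]. \tag{33}
$$

In terms of $g=\alpha/m$ this reads

$$
X=2\ln g-\frac1g+o(1). \tag{34}
$$

The function $2\ln g-1/g$ increases from $-\infty$ to $+\infty$. By the intermediate value theorem, (26) therefore has a stable solution for each $X$ once $\alpha$ is small enough. This solution has $r=O(\alpha\ln(1/\alpha))$, which is $o(\sqrt m)$ as required. Its friction is

$$
F^{(0)}=F_0\left[\ln\frac1\alpha+\ln g\right]+F_1+o(1). \tag{35}
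$$

### 4.4 the higher terms

Take any connected diagram for (4) with $n\ge1$ anharmonic vertices, of which $Q$ are quantum vertices. We treat the observable as one more vertex, with two legs. The diagram has $2n+1$ lines, of which $n+2Q$ are response lines, and it has $n+1$ momentum loops. Every line meets an anharmonic vertex, so (31) applies to all of them. No diagram survives at $n=1$, since it would contain a line closing on its own vertex.

*Choosing a tree.* At least one response line leaves each anharmonic vertex and runs forward in time. We select one such line for each vertex. If the selected lines form a closed loop, the diagram vanishes by causality. Otherwise they form a tree rooted at the observable, and we use the $n$ time differences along them as integration variables.

*Scaling.* We assign each line to the neighbourhood of $+\mathbf k_c$ or $-\mathbf k_c$ according to the sign of $k_x$, and change variables to $\hat t$ and $\mathbf p$. The time integrals give $m^{-n}$ and the loops give $m^{n+1}$. We also extract $1/m$ from each of the $n+1$ lines outside the tree. The diagram becomes

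$$
\hbar\left(\frac{\lambda\hbar}{m}\right)^n\int\prod d\hat t\prod d^2p\;
\prod_{\rm tree}G\prod_{\rm other}(mG)\prod\frac{mC}{\hbar}, \tag{36}
$$

with further bounded factors from $w$ and from the observable. The prefactor is a constant times $F_0g^n$.

*A bound independent of $m$.* On the support of $w$ we have $m(1+p^2)\le A$. By (31), every line outside the tree is therefore bounded by $A/(1+p^2)$. Every line of the tree is bounded by $Ae^{-c(1+p^2)\hat t}$, whose time integral has the same form. The integral in (36) is thus dominated by a static Feynman integral on the same graph. In real space that integral is a constant times

$$
I=\int\prod_{i=1}^n d^2\rho_i\prod_{{\rm lines}\ (ij)}K_0(|\boldsymbol\rho_i-\boldsymbol\rho_j|), \tag{37}
$$

where $K_0$ is the modified Bessel function and the observable sits at the origin.

To see that $I$ is finite, use

$$
K_0(\rho)\le Ae^{-\rho/2}\left[1+\max(0,-\ln\rho)\right].
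$$

The exponentials on the tree define a finite measure. No line joins a vertex to itself, so each separation in (37) has a bounded density under this measure. Each logarithm then has finite moments of all orders, and Hölder's inequality gives $I<\infty$.

*Terms that vanish.* Suppose first that the wave vectors $\pm\mathbf k_c$ fail to cancel at some vertex. The dominating integral then has a momentum of at least $2k_c/\sqrt m$ injected at that vertex. It is a Fourier transform of the integrand of (37), and it tends to zero by the Riemann–Lebesgue lemma.

Suppose next that they cancel at every vertex, but $Q>0$. Then (36) contains a factor $mG$, which tends to zero pointwise. The integral vanishes by dominated convergence.

*Terms that survive.* In the remaining terms dominated convergence allows us to insert (32). At each vertex the three incoming fields supply $3|\psi|^2\psi$ or its conjugate. The sum over the two surfaces gives $\sum_je_j^2|e_j|^2=2\cos\theta$. Including the normalisation of the outgoing line, each vertex carries

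$$
-\frac{3\lambda\cdot2\cos\theta}{2\kappa_c\tau}=-\frac u\tau , \tag{38}
$$

and the observable reduces to (12).

These are exactly the diagrams obtained by iterating (13), with $-\mu$ replaced by $m$ and self-contractions omitted. With a momentum cutoff that equation has a Boltzmann steady state, so at each order its equal-time diagrams sum to the static ones. The bound (37) allows the cutoff to be removed on both sides. The static diagrams are those of (18), expanded about a Gaussian of squared mass $1/g$, and the condition that cancels their self-contractions is again (34).

We have proved the following. *Under assumptions (A)–(C), for every $n\ge2$, the sum of all diagrams of order $n$ for the friction is*

$$
F^{(n)}=F_0\,g^n\,[c_n+o(1)], \tag{39}
$$

*where the numbers $c_n$ do not depend on the material and are the coefficients in the expansion of (19),*

$$
\Phi\sim\ln g+\sum_{n\ge2}c_ng^n,\qquad X=2\ln g-\frac1g . \tag{40}
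$$

Together with (35), this is the law (3) to all orders.

The first coefficient is easily found. The propagator of $\chi$ is $K_0(\rho/\sqrt g)/2\pi$. Using $\int_0^\infty\rho K_0^4\,d\rho=7\zeta(3)/8$, the second order term in the logarithm of the partition function, per unit area, is

$$
\tfrac12(2\pi)^2\cdot4\int d^2\rho\left[\frac{K_0(\rho/\sqrt g)}{2\pi}\right]^4=\frac{7\zeta(3)}{8\pi}\,g . \tag{41}
$$

Applying $-4\pi\,\partial/\partial(1/g)$ gives $c_2=\tfrac72\zeta(3)\approx4.21$.

The series (40) is only asymptotic. When $g$ is not small we take its sum to be the function (19), as the scaling argument of section 2 gives directly. The same step is taken in the theory of the Bose gas [13,14], but it is an assumption and we have not proved it. Our expansion also follows the state that is continuously connected to the harmonic one. It does not exclude other states of large amplitude.

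## 5. The Nature of Friction near Threshold

Far below threshold $X$ is large and negative, $g\approx1/|X|$, and (3) goes over into the harmonic result (2). We now look at the velocities for which the harmonic theory gives no answer.

### 5.1 at the critical velocity

At $v=v_c$, equation (33) gives $m\approx2\alpha\ln(1/\alpha)$. Hence $g\approx1/[2\ln(1/\alpha)]$ tends to zero, and so does every correction (39). Ordinary perturbation theory is sufficient, and

$$
F(v_c)=F_0\ln\frac{1}{2\alpha\ln(1/\alpha)}+F_1+o(1). \tag{42}
$$

The force that (1) predicts to be infinite is finite, and it depends only logarithmically on the anharmonicity.

The fluctuations stiffen the surfaces and so postpone the instability. The expansion parameter $g$ stays small for some distance above $v_c$, until $\mu$ comes within a few times $\alpha$ of $2\alpha[\ln(1/\alpha)+b]$.

### 5.2 beyond the critical velocity

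Here we rely on the summed form (19). Write $Y=X+2\ln K^2$. For large positive $X$ the weight (18) is concentrated near $|\chi|^2=Y/4\pi$. Including Gaussian fluctuations of phase and amplitude, the logarithm of the partition function per unit area is

$$
\frac{Y^2}{8\pi}-\frac12\int_{p<K}\frac{d^2p}{(2\pi)^2}\ln\left[p^2(p^2+2Y)\right]. \tag{43}
$$

Differentiating gives $4\pi\langle|\chi|^2\rangle=Y-\ln(K^2/2Y)$. To this order $Y$ may be replaced by $X$ inside the logarithm, so that

$$
\Phi\approx X+\ln 2X,\qquad X\gg1 . \tag{44}
$$

This agrees with the known limit for the Bose gas [14]. For small $\mu$ with $\mu\gg\alpha\ln(1/\alpha)$, the leading term of the friction is $F_0\mu/\alpha$:

$$
F\approx\frac{2k_c^2d\,\kappa_c^2\tan\theta}{3\lambda}\;\frac{v-v_c}{v_c}. \tag{45}
$$

Planck's constant has cancelled. The stripes are now sustained by the motion itself, and zero point fluctuations supply only a logarithmic correction. Thus $\Phi$ describes the passage from a quantum friction of order $\hbar$ to a classical friction of order $1/\lambda$.

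### 5.3 Drude metals

For a Drude metal with surface plasma frequency $\omega_s$ and damping $\gamma$,

$$
R=\frac{\omega_s^2}{\omega_s^2-\omega^2-i\gamma\omega},\qquad |R|^{-2}=1-Bz+z^2, \tag{46}
$$

where $z=\omega^2/\omega_s^2$ and $B=2-\gamma^2/\omega_s^2$. There is a threshold precisely when $B>0$, as found in [8].

To verify (B), note that the maximum in (8) has $\ell'=\ell/\omega>0$, so it lies in $0<z<B/2$. In this interval $\ell''$ has the sign of

$$
B+(B^2-6)z-Bz^2+2z^3 .
$$

The derivative of this cubic is convex and is negative at both ends of the interval, so the cubic decreases strictly.

Now $(\omega\ell'-\ell)'=\omega\ell''$. The function $\omega\ell'-\ell$ therefore rises from zero and then falls, and it is negative at $z=B/2$. It has exactly one zero in between, and $\ell''<0$ there. Since $z<1$, we also have $\Re R>0$.

For weak damping put $L=\ln(\omega_s/\gamma)$. To leading order in $\gamma/\omega_s$,

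$$
v_c=\frac{2\omega_sd}{L},\quad k_c=\frac Ld,\quad \tau=\frac2\gamma,\quad
a=\frac{\omega_s\sqrt L}{\gamma k_c^2},\quad \cos\theta=\frac{\gamma(1+L)}{2\omega_s}. \tag{47}
$$

The two scales are

$$
F_0=\frac{\hbar\gamma^2L^{5/2}}{16\pi\omega_sd^3},\qquad
\alpha=\frac{3\lambda\hbar\gamma L^{3/2}(1+L)}{64\pi d^2}. \tag{48}
$$

This $F_0$ equals the coefficient of the logarithm obtained by a different method in [8], which checks our normalisation. Beyond threshold, (45) becomes

$$
F\approx\frac{4\gamma L^2}{3\lambda\omega_sd\,(1+L)}\,\frac{v-v_c}{v_c}. \tag{49}
$$

The limits $\alpha\to0$ and $v\to v_c$ are taken at fixed $\gamma$. We do not claim that they are uniform as $\gamma\to0$.

## 6. Other Forces and Other Nonlinearities

The attraction between the surfaces is $F_z=\langle\phi_1\,k\kappa\,\phi_2\rangle$. The authors of [8] expected it to diverge at $v_c$ as well. Section 4 applies to it with $\sin\theta$ replaced by $\cos\theta$ in (12), so at every order

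$$
F_z=F\cot\theta+\text{const}+o(1). \tag{50}
$$

The attraction follows the same universal law. Changes in friction and in attraction stand in the fixed ratio $\tan\theta=\Im R(\omega_c)/\Re R(\omega_c)$.

If both surfaces are at temperature $T$, each spectrum (6) is multiplied by $|\coth(\hbar\omega_j/2k_BT)|$. The bounds (31) still hold. The law (3) keeps its form, with $F_0$ and $\alpha$ multiplied by $\coth(\hbar\omega_c/2k_BT)$ and with new values of $F_1$ and $b$.

Higher odd powers in the anharmonic force do not change the limit. A term $\lambda^l\phi^{2l+1}$ enters (36) with the factor $(\lambda\hbar)^l/m$, multiplied by powers of $\ln m$ from self-contractions. The proof that (37) is finite does not depend on the number of legs at a vertex. For $l\ge2$ these contributions therefore vanish.

This freedom lets us give an example in which the friction above $v_c$ is bounded with no expansion at all. Replace $\lambda\phi^3$ by

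$$
s_0\left(\phi-\frac{\sin\beta\phi}{\beta}\right)=\lambda\phi^3+\dots,\qquad \lambda=\frac{s_0\beta^2}{6}, \tag{51}
$$

where $s_0>0$ is small and fixed. By section 4.2, the harmonic theory with $s=s_0$ is stable over an interval of velocities above $v_c$, and this interval does not depend on $\lambda$.

Start at $t=0$ in the steady state of that theory, whose field we call $\phi^{(0)}$. The exact Heisenberg field obeys

$$
\phi(t)=\phi^{(0)}(t)+\frac{s_0}{\beta}\int_0^t dt'\,G(t-t')\,w\sin[\beta w\phi(t')] . \tag{52}
$$

The sine of a Hermitian operator has norm at most one, and $|G(t,\mathbf k)|\le Ae^{-cmt}$ on the support of $w$. By Parseval's theorem, the root mean square of the last term is at most $As_0/\beta m$. The Schwarz inequality applied to (4) then gives

$$
|F(t)|\le A'\left(\hbar+\frac1\lambda\right), \tag{53}
$$

with $A'$ independent of $t$ and $\lambda$. For this material the exponential growth found in [3,6,7] must stop, and the force cannot exceed the order $1/\lambda$ found in (45).

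## 7. Can a Sheared Interface Crystallise?

The phase of $\psi$ gives the position of the stripes, so we may ask whether they become ordered over long distances. The answer relies on the summed form (19).

Prokof'ev, Ruebenacker and Svistunov [13] located the Berezinskii–Kosterlitz–Thouless transition of the weakly interacting Bose gas by Monte Carlo simulation. For mass $M$, coupling $U$ and temperature $T$, in units with $\hbar=k_B=1$, their critical density and chemical potential are

$$
n_B=\frac{MT}{2\pi}\ln\frac{380\pm3}{MU},\qquad
\mu_B=\frac{MTU}{\pi}\ln\frac{13.2\pm0.4}{MU}. \tag{54}
$$

The ideal gas has $2\pi n_B/MT\approx\ln(T/|\mu_B|)$. The matching of section 2 therefore applies to it with $\alpha=MU/2\pi$, $\mu=\mu_B/T$, and no additive constants. The transition lies at

$$
X=2\ln\frac{13.2}{2\pi}=1.48\pm0.06,\qquad \Phi=\ln\frac{380}{2\pi}=4.10\pm0.01 . \tag{55}
$$

Values of $\Phi$ between our two limiting forms can be read from the table in [14]. The variable called $X$ there is $(X-1.48)/2\pi$ in our notation, and the function called $\theta$ is $(2\Phi-X)/2\pi$.

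For the sheared surfaces the transition occurs at

$$
\frac{v-v_c}{v_c}\approx\frac{2\alpha}{k_cd}\left[\ln\frac{2.1}{\alpha}+b\right],\qquad
F\approx F_0\ln\frac{60}{\alpha}+F_1 . \tag{56}
$$

The velocity depends on the short wavelength cutoff through $b$, but the force does not.

Below this velocity the stripes are broken up by free dislocations. Above it the charge correlation decays as

$$
\cos(k_cx)\left(\frac{x^2}{a_x}+\frac{y^2}{a_y}\right)^{-\eta/2}. \tag{57}
$$

The exponent is $\eta=1/4$ at the transition [17]. Well above it, the phase stiffness of (18) gives $\eta\approx1/X$. The pattern travels at the mean velocity of the two surfaces.

In many driven condensates such order is destroyed at very long distances by terms quadratic in the gradient of the phase [18]. Here those terms are forbidden. Exchanging the surfaces while reversing $x$ is an exact symmetry of (21), and it sends $\psi(x,y)$ to $\psi^*(-x,y)$. The time derivative of the phase changes sign under this operation, while the squares of its gradients do not. Unlike surfaces lack this symmetry, and we have not treated them.

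## 8. Conclusions

We have extended the theory of quantum friction between identical surfaces through the instability of the harmonic model. A weak anharmonicity turns the logarithmic divergence into the law (3), whose shape is the equation of state of a two-dimensional Bose gas. Its scales (16) are set by the anharmonic constant and by the reflection coefficient near the frequency that maximises $\ln|R|/\omega$.

The law holds at every order of quantum perturbation theory. That is enough to give the finite force (42) at the critical velocity, and the force for a short distance beyond it. For one family of anharmonic forces we also showed exactly that the friction above threshold stays bounded at all times.

The classical force (45) and the ordering transition (56) need the further assumption that the limit can be taken in the summed series. A proof of that step remains open, as does the friction far above threshold, where the spacing of the stripes need not stay close to $2\pi/k_c$.
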